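\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\def\C{\mathcal{C}}

\title{A short proof of the exact generalized Erd\H{o}s--Gallai theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chakraborti and Chen determined the largest number of $t$-cliques in a graph with no long cycle, or no long path, when either the number of edges or the number of vertices is given. They also found all the extremal graphs. We derive these four results, including the extremal graphs, from one short induction. Every connected graph has a spanning tree whose removal shortens the longest cycle and destroys no more $t$-cliques than there are $(t-1)$-cliques left. Pascal's rule then turns the classical bound on the number of edges into the exact bound for cliques of every order.
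\end{abstract}

\section{Introduction}

How dense can a graph be if it has no long path or no long cycle? Call a graph \emph{$P_k$-free} if it has no path on $k$ vertices, and \emph{$C_{\ge k}$-free} if it has no cycle on $k$ or more vertices. Erd\H{o}s and Gallai \cite{EG} proved that such graphs on $n$ vertices have at most $\frac{k-2}{2}n$ and $\frac{k-1}{2}(n-1)$ edges, respectively. The exact maximum for paths is due to Faudree and Schelp \cite{FS} and to Kopylov \cite{Ko}. For cycles it is due to Woodall \cite{W} and to Kopylov \cite{Ko}.

\begin{theorem}[\cite{Ko,W}] \label{classical}
Let $k\ge 3$ and $n=q(k-2)+r$, where $q\ge 0$ and $1\le r\le k-2$. A $C_{\ge k}$-free graph on $n$ vertices has at most $q\binom{k-1}{2}+\binom r2$ edges.
\end{theorem}

In the generalized Tur\'an problems studied by Alon and Shikhelman \cite{AS}, one counts other subgraphs in place of edges. We write $k_t(G)$ for the number of $t$-vertex cliques in $G$, and $e(G)=k_2(G)$. When a star is forbidden, the maximum of $k_t(G)$ was found by Chase \cite{C}, and a simple proof was given by Chao and Dong \cite{CD}. For long paths and cycles, Luo \cite{Luo} proved asymptotically sharp bounds, which were extended by Ning and Peng \cite{NP}. Chakraborti and Chen \cite{CC} then obtained exact answers. The purpose of this paper is to give a simpler proof of their results.

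We state them in terms of \emph{blocks}, that is, bridges and maximal 2-connected subgraphs. Throughout, $\cup$ between graphs denotes vertex-disjoint union.

\begin{theorem}[\cite{CC}] \label{path}
Let $3\le t<k$ and $n=q(k-1)+r$ with $0\le r\le k-2$. Every $P_k$-free graph $G$ on $n$ vertices satisfies $k_t(G)\le q\binom{k-1}{t}+\binom rt$. Equality holds exactly when $G\cong qK_{k-1}\cup L$, where $L=K_r$ if $r\ge t$, and $L$ is an arbitrary $r$-vertex graph if $r<t$.
\end{theorem}

\begin{theorem}[\cite{CC}] \label{cycle}
Let $3\le t<k$ and $n=q(k-2)+r$ with $1\le r\le k-2$. Every $C_{\ge k}$-free graph $G$ on $n$ vertices satisfies $k_t(G)\le q\binom{k-1}{t}+\binom rt$. Equality holds exactly when
\begin{itemize}
\item $r\ge t$, $G$ is connected, and its blocks are $q$ copies of $K_{k-1}$ and one $K_r$; or
\item $r<t$ and $q$ of the blocks of $G$ are copies of $K_{k-1}$.
\end{itemize}
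\end{theorem}

The main theorem of \cite{CC} prescribes the number of edges, and in this setting isolated vertices are ignored. Each integer $b\ge 0$ has a unique expression $b=\binom r2+s$ with $0\le s<r$. The \emph{colex graph} $L_b$ consists of $K_r$ and one further vertex joined to $s$ of its vertices. Thus $k_t(L_b)=\binom rt+\binom{s}{t-1}$.

\begin{definition} \label{family}
For $b=\binom r2+s<\binom{k-1}{2}$ with $0\le s<r$, let $\C_{t,k}(b)$ consist of the $C_{\ge k}$-free graphs $L$ with $b$ edges that satisfy both of the following conditions.
\begin{itemize}
\item If $r\ge t$, then $L$ contains $K_r$.
\item If $s\ge t-1$, then $L\cong L_b$.
\end{itemize}
\end{definition}

\begin{theorem}[\cite{CC}] \label{edge}
Let $3\le t<k$ and $m=q\binom{k-1}{2}+b$ with $0\le b<\binom{k-1}{2}$. Every $C_{\ge k}$-free graph $G$ with $m$ edges satisfies
\[
k_t(G)\le k_t(qK_{k-1}\cup L_b).
\]
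Equality holds exactly when $q$ of the blocks of $G$ are copies of $K_{k-1}$ and the remaining edges form a member of $\C_{t,k}(b)$.
\end{theorem}

\begin{corollary}[\cite{CC}] \label{edgecor}
With the same notation, every $P_k$-free graph $G$ with $m$ edges satisfies $k_t(G)\le k_t(qK_{k-1}\cup L_b)$. Equality holds exactly when $G\cong qK_{k-1}\cup L$ for a $P_k$-free graph $L\in\C_{t,k}(b)$.
\end{corollary}

\begin{remark*}
In \cite{CC}, the extremal graphs of Theorems~\ref{cycle} and~\ref{edge} are described by gluing the $q$ cliques and the components of the remainder at single vertices, in the pattern of a tree or forest. This agrees with the description by blocks, provided that any number of pieces may share a vertex. That must be allowed, since $q$ copies of $K_{k-1}$ through one vertex form an extremal graph.
\end{remark*}

The proof of Theorem~\ref{edge} in \cite{CC}, which is the only earlier one we know, studies a minimum counterexample. It shows that this graph is 2-connected, bounds its order using Luo's clique theorem for 2-connected graphs, and applies the separately proved Theorem~\ref{path} to each neighborhood. It concludes with Karamata's inequality and several binomial estimates. Its base case is the Kruskal--Katona theorem \cite{Ka,Kr} for graphs, with the cases of equality.

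Our proof needs none of these steps. We delete a spanning tree and use induction on $k$. The same induction shows that a graph which is extremal for $K_t$ is extremal for $K_{t+1}$, and this identifies the extremal graphs. The only input is Theorem~\ref{classical}, which concerns edges alone and is also used in \cite{CC}. We include a short proof of it, so that beyond basic facts about blocks we rely only on two textbook theorems of Dirac and P\'osa.

Two ideas are borrowed. The tree that we delete is a scan-first search tree, of the kind used to construct sparse certificates of connectivity by Nagamochi and Ibaraki \cite{NI} and by Cheriyan, Kao and Thurimella \cite{CKT}. The induction through Pascal's rule is in the spirit of Frankl's proof \cite{F} of the Kruskal--Katona theorem.

Section~\ref{sec:edge} contains the proof of Theorem~\ref{edge}. The other three clique results are deduced in Section~\ref{sec:cor}, and Theorem~\ref{classical} is proved in Section~\ref{sec:classical}. Section~\ref{sec:remarks} collects some final remarks.

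\section{Proof of Theorem~\ref{edge}} \label{sec:edge}

We begin with the spanning tree.

\begin{lemma} \label{tree}
Every connected graph $G$ has a spanning tree $T$ such that $G'=G-E(T)$ has the following properties.
\begin{enumerate}
\item[(a)] For every cycle of $G'$, there is a longer cycle in $G$.
\item[(b)] For every $t\ge 3$, we have $k_t(G)\le k_t(G')+k_{t-1}(G')$.
\item[(c)] If equality holds in (b) for some $t\ge 3$, then it holds for $t+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Order the vertices so that every initial segment induces a connected graph. For each vertex $y$ other than the first, let its \emph{parent} $p(y)$ be its earliest neighbor. Then $p(y)<y$, so the edges joining vertices to their parents form a spanning tree $T$. For an edge $xy$ of $G$ with $x<y$,
\begin{equation} \label{parent}
p(y)=x \ \text{ if } xy\in E(T), \qquad p(y)<x \ \text{ if } xy\in E(G').
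\end{equation}

(a) Let $x$ be the earliest vertex of a cycle $C$ in $G'$, and let $xy$ be an edge of $C$. By \eqref{parent}, $p(y)<x$. The initial segment ending at $x$ contains a path from $x$ to $p(y)$, and this path meets $C$ only in $x$. Replacing $xy$ by this path followed by the edge $p(y)y$ gives a longer cycle.

\smallskip
(b) Let $R$ be a clique of $G'$ with at least two vertices. By \eqref{parent}, every vertex of $R$ has a parent, and these parents precede all of $R$. Let $p(R)$ be the latest of them, and call $R$ \emph{extendable} if $p(R)$ is adjacent in $G$ to every vertex of $R$.

The map $R\mapsto R\cup\{p(R)\}$ sends extendable $(t-1)$-cliques of $G'$ to $t$-cliques of $G$ that contain an edge of $T$. It is injective, because $p(R)$ is the earliest vertex of the image. To see that it is surjective, take such a $t$-clique $Q$, let $x$ be its earliest vertex, and put $R=Q\setminus\{x\}$. Every $y\in R$ has $p(y)\le x$, so $R$ contains no edge of $T$. Hence $R$ is a clique of $G'$, and $xy\in E(T)$ for some $y\in R$. This gives $p(R)=x$, as required.

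Thus $k_t(G)-k_t(G')$ equals the number of extendable $(t-1)$-cliques of $G'$, which proves (b).

\smallskip
(c) Equality for $t$ means that every $(t-1)$-clique of $G'$ is extendable. Let $R$ be a $t$-clique of $G'$, and choose $y\in R$ with $p(y)=p(R)$. Since $t-1\ge 2$, each $z\in R$ lies together with $y$ in a $(t-1)$-subset $S$ of $R$. As $S$ is extendable, $z$ is adjacent to $p(S)=p(y)=p(R)$. So every $t$-clique of $G'$ is extendable, which is equality for $t+1$.
\end{proof}

The induction is carried out for all clique orders at once.

\begin{lemma} \label{induction}
Let $k\ge 3$, $q\ge 0$ and $0\le s<r\le k-2$ be integers, and for $t\ge 2$ put
\[
f_t=q\binom{k-1}{t}+\binom rt+\binom{s}{t-1}.
\]
Let $G$ be a $C_{\ge k}$-free graph with at most $f_2$ edges. Then, for every $t\ge 3$, we have $k_t(G)\le f_t$, and if $k_t(G)=f_t$ then $k_{t+1}(G)=f_{t+1}$.
\end{lemma}

\begin{proof}
We use induction on $k$. If $k=3$, then $G$ is a forest and $k_t(G)=f_t=0$ for all $t\ge 3$. Let $k\ge 4$, and define $f'_t$ in the same way as $f_t$, with $k,r,s$ replaced by $k-1$, $\max(r-1,1)$, $\max(s-1,0)$. These parameters again satisfy the hypothesis, and Pascal's rule gives $f_t=f'_t+f'_{t-1}$ for $t\ge 3$. (If $r=1$ or $s=0$, the corresponding terms vanish on both sides.)

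Gluing the components of $G$ at one vertex does not affect its edges, cycles or cliques of order at least three. So we may assume that $G$ is connected, say with $n$ vertices. Let $G'$ be given by Lemma~\ref{tree}. It is $C_{\ge k-1}$-free by part (a), and $e(G')=e(G)-n+1$.

We claim that $e(G')\le f'_2$. Put $n_0=q(k-2)+r$. If $n>n_0$, then
\[
e(G')\le f_2-n_0=q\binom{k-2}{2}+\binom{r-1}{2}+s-1\le f'_2.
\]
If $n\le n_0$, attach $n_0-n$ leaves to $G$ and apply Theorem~\ref{classical} to the resulting graph. This gives $e(G)+n_0-n\le f_2-s$, and so
\[
e(G')\le f_2-s-n_0+1=q\binom{k-2}{2}+\binom{r-1}{2}\le f'_2.
\]

The induction hypothesis therefore applies to $G'$. By Lemma~\ref{tree}(b), for every $t\ge 3$,
\[
k_t(G)\le k_t(G')+k_{t-1}(G')\le f'_t+f'_{t-1}=f_t.
\]
If $k_t(G)=f_t$, then both inequalities are equalities. In particular $k_t(G')=f'_t$, and hence $k_{t+1}(G')=f'_{t+1}$ by induction. Lemma~\ref{tree}(c) now gives
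\[
k_{t+1}(G)=k_{t+1}(G')+k_t(G')=f'_{t+1}+f'_t=f_{t+1}. \qedhere
\]
\end{proof}

The extremal graphs can be read off from the numbers of cliques of orders $k-1$, $r$ and $s+1$.

\begin{lemma} \label{equality}
In the setting of Lemma~\ref{induction}, suppose that $k_t(G)=f_t$ for some $3\le t<k$. Then $q$ of the blocks of $G$ are copies of $K_{k-1}$. The graph $L$ formed by the remaining edges contains $K_r$ if $r\ge t$, and is isomorphic to $L_{\binom r2+s}$ if $s\ge t-1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{induction}, $k_u(G)=f_u$ for all $u\ge t$. In particular, $G$ has $f_{k-1}=q$ copies of $K_{k-1}$. Each copy is a block. Otherwise two of its vertices would be joined by a path whose interior is nonempty and avoids the copy, and this path would extend to a cycle of length at least $k$. Every clique lies within one block, so
\[
e(L)\le\binom r2+s \qquad\text{and}\qquad k_u(L)=\binom ru+\binom{s}{u-1}\quad\text{for all } u\ge t.
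\]

If $r\ge t$, taking $u=r$ shows that $L$ has an $r$-clique $R$. If $s\ge t-1$, then $r\ge t$ as well, and taking $u=s+1$ shows that $L$ has an $(s+1)$-clique $Q$ with a vertex $v\notin R$. The edges inside $R$ and the $s$ edges of $Q$ at $v$ account for all the edges of $L$. Hence the clique $Q\setminus\{v\}$, which has $s\ge 2$ vertices, lies in $R$. So $L$ is the colex graph.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{edge}]
Write $b=\binom r2+s$ with $0\le s<r\le k-2$. Then $m=f_2$ and $k_t(qK_{k-1}\cup L_b)=f_t$. Lemma~\ref{induction} gives the bound, and Lemma~\ref{equality} shows that equality forces the stated structure. Conversely, every $L\in\C_{t,k}(b)$ has $k_t(L)\ge\binom rt+\binom{s}{t-1}$ by Definition~\ref{family}, so every graph with this structure attains the bound.
\end{proof}

\section{Proof of Theorems~\ref{path} and~\ref{cycle} and Corollary~\ref{edgecor}} \label{sec:cor}

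In each statement, the graphs listed clearly have the required number of cliques. It remains to prove the bound and to show that no other graph attains it. Theorem~\ref{cycle} and Corollary~\ref{edgecor} are deduced from the edge version as in \cite{CC}. Since we have not used Theorem~\ref{path}, it can now be deduced in the same way.

\begin{proof}[Proof of Theorem~\ref{cycle}]
By Theorem~\ref{classical}, Lemma~\ref{induction} applies with $s=0$ and gives the bound. Suppose that equality holds. By Lemma~\ref{equality}, $q$ blocks are copies of $K_{k-1}$, and if $r\ge t$ then another block contains $K_r$. In the latter case, let $c$ be the number of components of $G$. Summing over the blocks $B$ gives
\[
n-c=\sum_B\bigl(|V(B)|-1\bigr)\ge q(k-2)+r-1=n-1.
\]
So $G$ is connected, and these $q+1$ cliques are all of its blocks.
\end{proof}

A $P_k$-free graph is $C_{\ge k}$-free. Moreover, each copy of $K_{k-1}$ in it is a component, because an edge leaving the copy would create a $P_k$. Corollary~\ref{edgecor} is therefore immediate from Theorem~\ref{edge}.

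\begin{proof}[Proof of Theorem~\ref{path}]
Following \cite{EG}, add a vertex adjacent to all of $G$. The new graph is $C_{\ge k+1}$-free and has $q(k-1)+(r+1)$ vertices, so Theorem~\ref{classical} yields
\[
e(G)\le q\binom k2+\binom{r+1}{2}-n=q\binom{k-1}{2}+\binom r2.
\]
Lemma~\ref{induction}, with $s=0$ and with $\max(r,1)$ in place of $r$, gives the bound. If equality holds, then $G$ has $q$ components isomorphic to $K_{k-1}$ by Lemma~\ref{equality}. The other $r$ vertices span $\binom rt$ copies of $K_t$, so they form a clique when $r\ge t$.
\end{proof}

\section{Proof of Theorem~\ref{classical}} \label{sec:classical}

This section is included for completeness and is independent of the preceding two. Its tools are known. The use of contractions in this problem goes back to Lewin \cite{Le}, the contraction step below appears in the work of F\"uredi, Kostochka and Verstra\"ete \cite{FKV}, and the count in the base case is that of Erd\H{o}s \cite{E}. We need two standard theorems.

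\begin{theorem}[Dirac \cite{D}] \label{dirac}
A 2-connected graph with $n$ vertices and minimum degree $\delta$ has a cycle on at least $\min(n,2\delta)$ vertices.
\end{theorem}

\begin{theorem}[P\'osa \cite{P}] \label{posa}
If a graph on $n\ge 3$ vertices has no Hamilton cycle, then for some integer $1\le i<n/2$ it has at least $i$ vertices of degree at most $i$.
\end{theorem}

Put $D(x)=x(k-2-x)$. Since $D(x)-D(x-1)=k-1-2x$, the function $D$ is nondecreasing on the integers in $[0,\frac{k-1}{2}]$.

\begin{lemma} \label{twoconnected}
Let $G$ be a 2-connected $C_{\ge k}$-free graph with $n\ge k$ vertices and minimum degree $\delta$. Then $\delta\le\frac{k-1}{2}$ and $2e(G)\le(k-1)(n-1)-D(\delta)$.
\end{lemma}

\begin{proof}
The first assertion follows from Theorem~\ref{dirac}. We prove the second by induction on $n$. If $n=k$, then Theorem~\ref{posa} gives $i$ vertices of degree at most $i$, where $\delta\le i\le\frac{k-1}{2}$. Hence
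\begin{align*}
2e(G)&\le 2i^2+(k-i)(k-i-1)\\
&=(k-1)^2-D(i)-(i-1)(k-1-2i)\le(k-1)^2-D(\delta).
\end{align*}

Now let $n>k$, and let $v$ have degree $\delta$. Some neighbor $w$ of $v$ is not a cut vertex of $G-v$. Indeed, if $G-v$ has cut vertices, take one of its end-blocks. As $G$ is 2-connected, $v$ has a neighbor in this block other than its cut vertex.

Contracting $vw$ and merging parallel edges therefore gives a 2-connected graph $H$, which is still $C_{\ge k}$-free. It contains $G-v$ as a spanning subgraph, so $e(H)\ge e(G)-\delta$ and its minimum degree lies between $\delta-1$ and $\frac{k-1}{2}$. By induction,
\[
2e(G)\le(k-1)(n-2)-D(\delta-1)+2\delta=(k-1)(n-1)-D(\delta). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{classical}]
Let $W(x)$ be the sum of the first $x$ terms of the periodic sequence $1,2,\dots,k-2,1,2,\dots,k-2,\dots$. The bound to be proved is
\[
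q\binom{k-1}{2}+\binom r2=W(n-1)=\frac{(k-1)(n-1)-D(r-1)}{2}.
\]
Any $y$ consecutive terms sum to at least $W(y)$, because the terms left after removing full periods are distinct positive integers. Thus $W(x)+W(y)\le W(x+y)$.

Let $G$ be $C_{\ge k}$-free with $n$ vertices, and use induction on $n$. If $n<k$, then $e(G)\le\binom n2=W(n-1)$, so let $n\ge k$. If $G$ is not 2-connected, it is the union of two graphs of orders $n_1,n_2<n$ with exactly one common vertex. Then $e(G)\le W(n_1-1)+W(n_2-1)\le W(n-1)$.

Finally, let $G$ be 2-connected with minimum degree $\delta$. If $\delta\le r-1$, deleting a vertex of degree $\delta$ gives $e(G)\le W(n-2)+r-1=W(n-1)$. Otherwise $r-1<\delta\le\frac{k-1}{2}$, so $D(\delta)\ge D(r-1)$, and Lemma~\ref{twoconnected} gives $e(G)\le W(n-1)$.
\end{proof}

\section{Concluding remarks} \label{sec:remarks}

Taking $q=0$ and $k$ large in Section~\ref{sec:edge} proves the Kruskal--Katona bound $k_t(G)\le k_t(L_{e(G)})$ for every graph $G$, with all cases of equality. In that case Theorem~\ref{classical} says only that a graph on $r$ vertices has at most $\binom r2$ edges.

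The bound in Theorem~\ref{path} is conjectured to hold when $P_k$ is replaced by any tree on $k$ vertices. Zhao and Peng \cite{ZP} recently proved this for large $k$ and $t\ge C\log k$, where $C$ is an absolute constant. Parts (b) and (c) of Lemma~\ref{tree} do not involve cycles, so it would be interesting to know whether part (a) has a useful counterpart for other forbidden trees.

\end{document}
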